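# A short proof that rotor-routing is the only consistent sandpile torsor structure on plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and McDonough proved that there are exactly four consistent sandpile torsor algorithms on plane graphs, all variants of rotor-routing. We give a short proof of the full theorem. For uniqueness, we enlarge the graph and apply the pigeonhole principle, which replaces the induction on minors and its case analysis. Consistency of rotor-routing follows from one application of the Jordan curve theorem.

## 1. Introduction

### Definitions

A *plane graph* $G$ is a finite connected loopless multigraph together with the counterclockwise cyclic orders of edges at its vertices in some planar drawing. Isomorphisms preserve these orders. Deletion $G\setminus e$ and contraction $G/e$ are performed in the drawing, and loops created by contraction are discarded. Spanning trees are regarded as edge sets. A *block* is a maximal connected subgraph with no cut vertex of its own.

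The *sandpile group* $\operatorname{Pic}^0(G)$ is the group of integer combinations of vertices with coefficient sum zero, modulo the image of the Laplacian. It is generated by the classes $[c-s]$ with $c,s$ adjacent.

A *sandpile torsor algorithm* assigns to every plane graph $G$ a free transitive action of $\operatorname{Pic}^0(G)$ on its spanning trees, compatibly with isomorphisms. It is *consistent* [GM, Definition 4.3] if the following hold whenever $f$ is an edge with ends $c,s$ and $T'=[c-s]\cdot T$.

- **(C1)** If $e\in T\cap T'$ does not join $c$ and $s$, then $[c-s]\cdot(T-e)=T'-e$ in $G/e$.
- **(C2)** If $e\notin T\cup T'$, then $[c-s]\cdot T=T'$ in $G\setminus e$.
- **(C3)** $T$ and $T'$ agree on every edge separated from $f$ by a cut vertex, that is, outside the block $B$ containing $f$.

Deleting the non-tree edges outside $B$ and then contracting the tree edges outside $B$ gives a further property:

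- **(B)** $[c-s]\cdot(T\cap B)=T'\cap B$ in the plane graph $B$.

In [GM] an algorithm is also required to come from an algorithm on all ribbon graphs with a chosen sink. This is no restriction, since one can use rotor-routing on the non-planar ones.

The *inverse* of an algorithm lets each class $a$ act as $-a$ did. The *mirror* uses on $G$ the action originally assigned to the mirror image of $G$. These two commuting involutions preserve consistency, so they give each consistent algorithm four consistent *variants*, counting itself.

A *dart* is an oriented edge. Given a sink $s$, a spanning tree $T$ and a vertex $v\ne s$, let $T(v)$ be the first dart of the path in $T$ from $v$ to $s$. *Rotor-routing* starts with a rotor at each $v\neq s$, set to $T(v)$, and a chip at a vertex $c$. Until the chip reaches $s$, the rotor at its current vertex advances to the next outgoing dart in the cyclic order, and the chip moves along that dart.

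We quote only the two results that make rotor-routing a sandpile torsor algorithm in the first place.

- The chip reaches $s$, and the final rotors are the darts $T'(v)$ of a spanning tree $T'$. For fixed $s$, the rule $[c-s]\cdot T=T'$ defines a free transitive action of $\operatorname{Pic}^0(G)$ [HLMPPW].
- On a plane graph this action does not depend on $s$ [CCG, Theorem 2].

Call this algorithm $r$.

**Theorem** (Ganguly–McDonough [GM, Theorems 4.6 and 5.4]). *The algorithm $r$ is consistent. Its four variants are distinct, and they are the only consistent sandpile torsor algorithms on plane graphs.*

### Previous proofs

The theorem settles a conjecture of Klivans [K, Conjecture 4.7.17]. To my knowledge, the only previous proof of uniqueness is the one in [GM]. It reduces the problem to moves that turn the edge at a leaf, and then uses induction on minors. The induction breaks down when a tree and its image are almost complementary, because nothing can then be deleted or contracted. This leaves four exceptional cases. The last occupies an appendix, with a second tree-reconfiguration theorem and a classification of "telescope graphs".

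Consistency is proved in [GM] by a six-case analysis using unicycle reversal and auxiliary ribbon structures that need not be planar. Tóthmérész gave another proof in a note that I know only through [GM, end of §4]. Ding, McDonough, Tóthmérész and Yuen [DMTY] extended consistency to regular matroids using fourientations, leaving uniqueness in that setting as a conjecture.

### What is new

The theorem is not new. The proof has two new ingredients.

1. **Enlarging the graph** (Lemmas 2 and 3). After many subdivisions or duplications of edges, almost all spanning trees have the same shape. A group element permutes the trees, so it sends some tree of that shape to another one. Consistency then determines the action on the original graph. None of the four exceptional cases arises.
2. **A pairing lemma** (Lemma 6). Apart from the final tree path from $c$ to $s$, the chip's steps cancel in pairs. Consistency then reduces to a check on cyclic intervals.

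From [GM] I keep the normalization by two signs, the reduction to blocks and leaf moves, and the idea of placing the sink at a cut vertex. Lemma 4 is due to Lovász [L]. Lemma 5 is a form of the odometer criterion of Friedrich and Levine [FL]. All of these are proved below.

## 2. Uniqueness

Fix a consistent algorithm $\alpha$, and write its action with a dot.

### Two signs

Consider the following plane graphs for $k\ge2$, with indices modulo $k$.

- The *dipole* has two vertices $c,s$, joined by edges $e_0,\dots,e_{k-1}$ in this cyclic order at $c$. Put $T_i=\{e_i\}$ and $a=[c-s]$.
- The *cycle* has vertices $v_i$ and edges $e_i=v_{i-1}v_i$. Let $T_i$ be the tree omitting $e_i$, and put $a=[v_i-v_{i-1}]$. The Laplacian relation $[2v_i-v_{i-1}-v_{i+1}]=0$ shows that $a$ does not depend on $i$.

**Lemma 1.** *For each of these two families there is a sign $\varepsilon=\pm1$ such that $a\cdot T_i=T_{i+\varepsilon}$ for all $k$ and $i$.*

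*Proof.* The rotation $e_i\mapsto e_{i+1}$ is an automorphism fixing $a$. Hence $a\cdot T_i=T_{i+d_k}$, with $d_k$ independent of $i$. Since $a$ generates the group, we may take $1\le d_k\le k-1$.

Let $k\geq 3$ and $j\in\{1,\dots,k-1\}\setminus\{d_k\}$. Apply consistency to $a\cdot T_0=T_{d_k}$ with $f=e_0$, deleting $e_j$ in the dipole or contracting it in the cycle. This gives
$$d_{k-1}=d_k-1\quad\text{if } j<d_k,\qquad\qquad d_{k-1}=d_k\quad\text{if } j>d_k.$$
These conclusions are incompatible, so $1<d_k<k-1$ is impossible. Thus $(d_k,d_{k-1})$ is $(1,1)$ or $(k-1,k-2)$. According to the value of $d_3$, either $d_k=1$ for all $k$ or $d_k=k-1$ for all $k$. ∎

Inversion changes both signs. Mirroring changes only the dipole sign, since reversing the cyclic orders does nothing to a cycle. So the four variants of $\alpha$ have four different pairs of signs, and in particular they are distinct.

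Replacing $\alpha$ by a variant, **assume that both signs are $+1$.** We will show that $\alpha=r$.

### Turning a leaf

Below, the constants in $O(\cdot)$ depend only on $G$.

**Lemma 2.** *Let $c$ be a vertex of degree two in a plane graph $G$, with edges $g$ and $f=cs$. If $F$ is a spanning tree of $G-c$, then $[c-s]\cdot(F+g)=F+f$.*

*Proof.* Let $T=F+g$, and let $m\geq1$ be the number of edges outside $T$. Form $H$ by subdividing each of these $m$ edges into a path of $N\ge3$ edges. Write the path replacing $f$ as $s=v_0,v_1,\dots,v_N=c$, with $e_i=v_{i-1}v_i$. As on a cycle, the class $a=[v_i-v_{i-1}]\in\operatorname{Pic}^0(H)$ does not depend on $i$.

The graph $H$ has $O(N)$ edges, and each spanning tree omits exactly $m$ of them. So only $O(N^{m-1})$ spanning trees omit an edge of $T$. The trees containing $T$ are obtained by omitting one edge from each of the $m$ paths, and $(N-1)N^{m-1}$ of them contain $e_N$. Since $a$ permutes the spanning trees, for large $N$ there are trees $U,U'$ with
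$$a\cdot U=U',\qquad T\subseteq U\cap U',\qquad e_N\in U.$$
Then $U$ omits some $e_i$ with $i<N$. We apply consistency with $e_i$ as the edge representing $a$.

First contract $T$. This is allowed by (C1), because no edge of $T$ meets $v_i$. The result consists of $m$ cycles of length $N$ sharing one vertex. By (C3), (B) and Lemma 1,
$$U'=U+e_i-e_{i+1}.$$

Now return to $H$, and instead contract all edges of $U\cap U'$ outside $F$. This is allowed because $e_i\in U'$, so no other edge of $U'$ ever becomes parallel to $e_i$. The path $e_1,\dots,e_N,g$ shrinks to $e_i,e_{i+1}$, and every other subdivided edge shrinks back to a single edge. We obtain a copy of the plane graph $G$, with $v_i,e_i,e_{i+1}$ in the roles of $c,f,g$. The equation $a\cdot U=U'$ becomes $[c-s]\cdot(F+g)=F+f$. ∎

**Lemma 3.** *Let $c$ be any vertex of a plane graph $G$, let $g$ be an edge at $c$, and let $f=cs$ be the next edge in the cyclic order at $c$. If $F$ is a spanning tree of $G-c$, then $[c-s]\cdot(F+g)=F+f$.*

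*Proof.* If $c$ has degree one, then $f=g$ and $[c-s]=0$. So assume that $c$ has degree at least two.

Let $n=|F|$. Form $H$ by replacing each edge of $F$ with $N$ parallel copies, drawn side by side. Choosing one copy of each edge gives $N^n$ copies $F'$ of $F$, and hence $N^n$ spanning trees $F'+f$.

A spanning tree of $H$ has $n+1$ edges, and the degree of $c$ does not depend on $N$. So only $O(N^{n-1})$ spanning trees have two or more edges at $c$. For large $N$, some $F'+f$ is therefore the image under $[c-s]$ of a tree in which $c$ is a leaf:
$$[c-s]\cdot(F''+e)=F'+f\quad\text{in }H.\tag{$*$}$$
Here $e$ is an edge at $c$, and $F''$ is a spanning tree of $H-c$.

By (C2), equation $(*)$ survives the deletion of all edges at $c$ other than $e$ and $f$. In the resulting graph its left side equals $F''+f$. This follows from Lemma 2 if $e\ne f$, and from $[c-s]=0$ if $e=f$. Hence $F''=F'$.

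We may therefore return to $H$ and delete all the parallel copies not in $F'$. This gives
$$[c-s]\cdot(F+e)=F+f\quad\text{in }G.$$
Finally, contracting $F$ gives a dipole with the same cyclic order at $c$. By (C1) and Lemma 1, $f$ is the successor of $e$ at $c$. So $e=g$. ∎

### Leaf moves determine the action

A *leaf move* replaces a spanning tree $F+e$ by $F+e'$, where $F$ is a spanning tree of $G-v$ and $e,e'$ are edges at $v$.

**Lemma 4** (Lovász). *In a connected graph $G$ with no cut vertex, any two spanning trees $T_1,T_2$ are joined by a sequence of leaf moves.*

*Proof.* Let $W$ be a common subtree of $T_1$ and $T_2$, possibly a single vertex. We use induction on the number of vertices outside $W$. If there are none, then $T_1=T_2$. Otherwise, for $i=1,2$, choose $e_i\in T_i$ joining $W$ to a vertex $y_i$ outside $W$.

If $y_1\ne y_2$, extend $W+e_1+e_2$ to a spanning tree. By induction it is joined to both $T_1$ and $T_2$.

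If $y_1=y_2=y$, extend $W$ to a spanning tree $F$ of the connected graph $G-y$. By induction $T_i$ is joined to $F+e_i$. The trees $F+e_1$ and $F+e_2$ are equal or differ by a leaf move. ∎

*Proof of uniqueness.* On a plane graph $G$, write $T\sim T'$ if the unique group element carrying $T$ to $T'$ is the same for $\alpha$ and for $r$. This is an equivalence relation.

Rotor-routing also satisfies the formula in Lemma 3, because the chip reaches $s$ in one step. Turning the leaf edge one position at a time, we see that trees differing by a leaf move are equivalent. By Lemma 4, $\alpha$ and $r$ agree on every plane graph with no cut vertex.

Both algorithms are consistent; for $r$ this is proved independently in Section 3. So (C3) and (B) determine the action of each generator $[c-s]$ on any plane graph from its action on one block. Hence $\alpha=r$. ∎

## 3. Rotor-routing is consistent

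In this section the dot denotes rotor-routing. Fix distinct vertices $c,s$, and take $s$ as the sink.

For darts $d,d'$ leaving a vertex, let $(d,d']$ be the cyclic interval of darts after $d$, up to and including $d'$. If $d=d'$, we allow this interval to be either empty or full.

A *sweep from $T$ to $T'$* is a set $A$ of darts, none leaving $s$, such that:

1. for each $v\ne s$, the darts of $A$ leaving $v$ form an interval $(T(v),T'(v)]$;
2. out-degree minus in-degree in $A$ is $1$ at $c$, is $-1$ at $s$, and is $0$ elsewhere.

Call a set of darts *balanced* if its in-degree equals its out-degree at every vertex.

**Lemma 5.** *If there is a sweep $A$ from $T$ to $T'$, then $[c-s]\cdot T=T'$.*

*Proof.* Route the chip from $c$. Suppose that it has so far used distinct darts of $A$, and is now at $v\ne s$. By condition 2, it has not yet used all the darts of $A$ leaving $v$. By condition 1, its next dart is a new dart of $A$. So the whole walk uses a subset $A_0\subseteq A$, consisting of an initial segment of each interval.

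The set $A\setminus A_0$ is balanced, so its set $S$ of tails is also its set of heads. If $v\in S$, then the last dart $T'(v)$ of its interval lies in $A\setminus A_0$, and so leads to another vertex of $S$. But following $T'$ eventually leads to $s\notin S$. Thus $S$ is empty, $A_0=A$, and the final rotors are those of $T'$. ∎

From now on, let $f$ be an edge joining $c$ and $s$, and let $T'=[c-s]\cdot T$. Let $A$ be the set of darts used by the chip, and let $P$ be the directed path in $T'$ from $c$ to $s$.

**Lemma 6.** *The set $A$ is a sweep from $T$ to $T'$. It contains $P$, and $A\setminus P$ is closed under reversal of darts.*

*Proof.* No dart is used twice, by the following standard argument (compare [GM, Proposition 3.3]). The first repetition would occur at the $(\deg v+1)$-st departure from some vertex $v$. Here $v\ne c$, because the walk ends as soon as it crosses $f$. So the chip has already entered $v$ at least $\deg v+1$ times, which forces an earlier repetition. It follows that $A$ is a sweep.

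The chip last leaves each visited vertex $v\neq s$ along $T'(v)$. Hence $P\subseteq A$, and $A\setminus P$ is balanced.

Remove all pairs of opposite darts from $A\setminus P$, and suppose that something remains. The remainder is balanced, so it contains a directed cycle $C$. This cycle is a simple closed curve, and it avoids $s$.

At a vertex $v$ of $C$, let $d^+$ and $d^-$ be the darts leaving $v$ forwards and backwards along $C$. The chip uses $d^+$. The dart $d^-$ is not in $A\setminus P$, so it is either unused or is the last dart used at $v$. Thus the rotor, turning counterclockwise, advances onto $d^+$, and if it ever advances onto $d^-$ it stops there. Consequently
$$T(v)\in[d^-,d^+)\qquad\text{and}\qquad T'(v)\in[d^+,d^-].$$
In other words, $T(v)$ points along $C$ or to its right, while $T'(v)$ points along $C$ or to its left.

Following $T$ from $C$ to $s$ shows that $s$ lies to the right of $C$. Following $T'$ shows that $s$ lies to its left. This contradicts the Jordan curve theorem. ∎

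**Proof of (C2).** If $e\notin T\cup T'$, then $e$ is not on $P$. By Lemma 6, $A$ contains both darts of $e$ or neither. Discarding them leaves a sweep from $T$ to $T'$ in $G\setminus e$, and Lemma 5 applies. ∎

**Proof of (C1).** Let $e\in T\cap T'$ have ends $\{x,y\}\ne\{c,s\}$. The other edges parallel to $e$ lie in neither tree, so by (C2) we may assume that there are none. Write $xy$ and $yx$ for the darts of $e$, with $T(x)=xy$.

We show that $A\setminus\{xy,yx\}$ is a sweep from $T-e$ to $T'-e$ in $G/e$; Lemma 5 then finishes the proof. Condition 2 is preserved by contraction, so we need only check the darts leaving the merged vertex $z$. The cyclic order at $z$ is obtained from that at $y$ by replacing $yx$ with the darts at $x$ other than $xy$, listed in order starting after $xy$. There are two possible orientations of $e$ in $T'$.

*Suppose that $T'(y)=yx$.* Then $x,y\neq s$, and the initial and final rotors at $z$ are $T(y)$ and $T'(x)$. Once $yx$ is removed, the intervals $(T(y),yx]$ and $(xy,T'(x)]$ concatenate to $(T(y),T'(x)]$, as required.

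*Suppose that $T'(x)=xy$.* Then $A$ contains all the darts leaving $x$, or none.

- If it contains none, the chip never visits $x$, so $yx\notin A$.
- If it contains all, then $x\ne c$, since otherwise the last exit from $x$ would be along $f$ rather than $e$. By condition 2, $A$ contains all the darts entering $x$, so $yx\in A$.

Thus the darts replacing $yx$ belong to $A$ exactly when $yx$ does. If $y\ne s$, the interval $(T(y),T'(y)]$ at $y$ therefore becomes the required interval at $z$. If $y=s$, then $yx\notin A$, and no dart of our set leaves the new sink $z$. ∎

**Proof of (C3).** Let $e$ lie outside the block of $f$. There is a cut vertex $x$ and a component $K$ of $G-x$ such that $c,s\in V(K)\cup\{x\}$ and $e$ has no end in $K$. Use $x$ as the sink. A chip starting at $c$ or at $s$ turns only rotors in $K$. So neither $[c-x]$ nor $[s-x]$ changes whether a tree contains $e$. The same is then true of $[c-s]=[c-x]-[s-x]$. ∎

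This completes the proof of the theorem.
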